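\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Causal Bubbling Solutions}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
In this note we study when an asymptotically flat bubbling solution of five-dimensional supergravity is free of closed timelike curves, for any number of centers in any position. For the STU model, all factorised prepotentials and all one-modulus Calabi-Yau three-folds, we prove that a solution is regular and free of such curves if and only if one explicit finite matrix is positive definite. This establishes the Abelian case of a conjecture of \'Avila, Ram\'irez and Ruip\'erez. For an arbitrary Calabi-Yau we prove that a regular solution without closed timelike curves is globally hyperbolic, with explicit Cauchy surfaces, and that such curves cannot appear or disappear along a continuous family of regular solutions. We then construct, for every Calabi-Yau and every value of the asymptotic K\"ahler moduli, smooth and globally hyperbolic solutions with integral fluxes, arbitrarily many centers, the charges of a macroscopic black hole and an arbitrarily deep throat.
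\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Multi-center BPS states of type IIA string theory \cite{Denef,BD} can be lifted to five dimensions \cite{GSY}, and when every center is a fluxed D6 or anti-D6 brane the lift has neither sources nor horizons. These bubbling solutions were found for the STU model in \cite{BW,BGL}, and Cheng \cite{Cheng} constructed them for a general Calabi-Yau compactification. Some of them carry the charges of a macroscopic black hole and develop a long throat \cite{BWW1,BWW2}, which makes them a testing ground for the fuzzball proposal \cite{Mathur}.

The construction, however, only produces candidates. Fluxes and positions which solve the integrability conditions often give a singular metric or closed timelike curves (CTC's). It was argued in \cite{Cheng} that CTC's are absent when the four-dimensional metric is real, that is, when a certain function $I$ on $\rr^3$ is positive. That argument controls the rotation one-form $\omega$ only near the centers, and the problem of testing the condition was left open. The inequality $I>|\omega|^2$ does exclude CTC's \cite{BGL,BWrev,GW}. But it depends on the gauge of $\omega$, has been regarded as merely sufficient \cite{dB}, and is usually checked numerically. The classification theorems for minimal supergravity \cite{BL,KL} likewise leave inequalities to be verified at every point of $\rr^3$.

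The sharpest proposal we know of is due to \'Avila, Ram\'irez and Ruip\'erez \cite{ARR}. They wrote the integrability conditions of the STU model as a linear system for one set of fluxes, and conjectured that CTC's are absent exactly when the matrix of this system is positive definite. Their evidence was an analysis of two centers and a large numerical survey. The conjecture has since served as the causality test in numerical constructions \cite{RT}, but to our knowledge neither direction has been proved.

We will prove the following three statements. The word ``regular'' is defined in section two; it says that the metric and scalars are non-singular, and assumes nothing about causality.

\begin{itemize}
\item[\bf (A)] For any Calabi-Yau, a regular bubbling solution has no CTC's if and only if $I>|\omega|^2$ everywhere, with $\omega$ given by (\ref{omega}). The slices of constant $t$ are then Cauchy surfaces. In a connected continuous family of regular solutions, either all members have CTC's or none has.

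\item[\bf (B)] Suppose that the cubic form factorises as in (\ref{fact}), or that the Calabi-Yau is arbitrary and the fluxes are proportional to the asymptotic K\"ahler class. Then a bubbling solution is regular and free of CTC's if and only if the $N\times N$ matrix $\cB$ of (\ref{B}), respectively (\ref{Bal}), is positive definite.

\item[\bf (C)] For every Calabi-Yau, every asymptotic K\"ahler class and every integer $m\geq1$, there are integral fluxes on $16m+1$ centers of D6 charge $\pm1$, with the total charge of a black hole of non-zero area, which admit smooth and globally hyperbolic solutions with all coordinate distances between the centers arbitrarily small.
\end{itemize}

Statement (B) contains the Abelian case of the conjecture of \cite{ARR}. The closest general result to (A) is the theorem of Minguzzi \cite{Min1} that a spacetime with neither CTC's nor lightlike lines admits some time function. What we need here is that one particular function works, and we obtain this by adapting the Bochner method and the focusing arguments of Penrose and Frankel \cite{Pen,Fra}. Triangular scaling configurations, on which (C) is based, go back to \cite{DM,BWW2}. What is new in (C) is the proof of global regularity and causality, for general intersection numbers.

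Section two fixes the notation. In section three we choose a time function and prove (A). In section four we prove (B), using a sum of squares in one direction and a maximum principle in the other. Section five combines (A) and (B) to give (C), and we close with the questions that remain open. The appendices contain the comparison with \cite{ARR} and one short computation.

\section{Review: The Bubbling Solutions}

We start from the solutions of \cite{Cheng}, written in the variables of Appendix A of that paper. Let $D_{ABC}$ be the triple intersection numbers, and abbreviate $(k^2)_A=D_{ABC}k^Bk^C$ and $k^3=D_{ABC}k^Ak^Bk^C$. The moduli range over an open convex cone $\cK$ on which $y^3>0$ and $D_{ABC}y^C$ has signature $(+,-,\dots,-)$. The K\"ahler cone has these properties by the Hodge index theorem. They make $\log y^3$ strictly concave, so that $y\mapsto\frac12y^2$ is a diffeomorphism of $\cK$ onto an open cone $\cT$, whose elements pair positively with those of $\cK$. We normalise the asymptotic K\"ahler class $j\in\cK$ by $j^3=6$ and put $\ell=\frac12j^2$.

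There are $N$ distinct centers $x_i\in\rr^3$, with non-zero integer D6 charges $q_i$ and world-volume fluxes $\xi_i^A$, such that
\be
\sum_iq_i=1\,,\qquad\sum_iq_i\xi_i=0\,.
\ee
The first equation gives asymptotic flatness and the second is a gauge choice. Unless stated otherwise we allow real fluxes. With $r_i=|x-x_i|$, the harmonic functions are
\be
V=\sum_i\frac{q_i}{r_i}\,,\quad K=\sum_i\frac{q_i\xi_i}{r_i}\,,\quad
L=\ell-\sum_i\frac{q_i\xi_i^2}{2r_i}\,,\quad M=\sum_i\frac{q_i\xi_i^3}{12r_i}\,.
\ee
By a bubbling solution we mean such data subject to the integrability conditions
\be\label{bubble}
\sum_{j\neq i}\frac{\Gamma_{ij}}{r_{ij}}=q_i\,\ell\cdot\xi_i\,,\qquad
\Gamma_{ij}=\tfrac16\,q_iq_j\,\xi_{ij}^3\,,
\ee
where $\xi_{ij}=\xi_i-\xi_j$ and $r_{ij}=|x_i-x_j|$. Define
\be
Z=L+\frac{K^2}{2V}\,,\qquad\mu=M+\frac{K\cdot L}{2V}+\frac{K^3}{6V^2}\,,
\ee
so that
\be\label{VZ}
VZ=V\ell-\sum_{i<j}\frac{q_iq_j\,\xi_{ij}^2}{2r_ir_j}\,.
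\ee
The scalars are found by solving $\frac12y^2=VZ$ for $y\in\cK$. In terms of
\be
W=(y^3/6)^{2/3}\,,\qquad I=\frac{W^3}{V^2}-V^2\mu^2\,,
\ee
the metric is, up to a constant factor,
\be\label{metric}
ds^2=W\,dx\cdot dx+\frac1{W^2}\Bigl[-V^2(\theta^t)^2-2V^2\mu\,\theta^t\theta^\psi+I\,(\theta^\psi)^2\Bigr]\,.
\ee
Here $\theta^t=dt+\omega$ and $\theta^\psi=d\psi+\omega^0$, the angle $\psi$ has period $4\pi$, and
\be\label{curl}
\nabla\times\omega^0=\nabla V\,,\qquad
\nabla\times\omega=V\nabla M-M\nabla V+\tfrac12(K\cdot\nabla L-L\cdot\nabla K)\,.
\ee
The entropy function of the four-dimensional solution is $2\pi\sqrt I$.

We call the solution \emph{regular} if
\begin{itemize}
\item[(R1)] $VZ\in\cT$ away from the centers, and $\lim_{x\to x_i}r_iVZ\in\cT$ at each center;
\item[(R2)] $K\in\cK$ or $-K\in\cK$ wherever $V=0$.
\end{itemize}
The first condition keeps the scalars inside their moduli space and the warp factor non-degenerate. The second selects the branch $y=\pm(K+V\iota)$ near $V=0$, where $\iota$ is the smooth solution of $D_{ABC}(K^B+\frac12V\iota^B)\iota^C=L_A$. On this branch $\pm y^3/6-V^2\mu$ is divisible by $V^2$, so $I$ is a smooth function of $(V,K,L,M)$ \cite[Appendix C]{Cheng}.

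A regular solution is asymptotically flat, and near $x_i$ it is modelled on $\rr\times\rr^4/\mathbb Z_{|q_i|}$ \cite{Cheng}. There $Z$ is finite and $\mu=O(r_i)$ by (\ref{bubble}). Hence
\be\label{asym}
I=\frac{C_i^2}{r_i}+O(1)\ \text{ near }x_i\,,\qquad
I=\frac1r+O(r^{-2})\ \text{ as }r=|x|\to\infty\,,
\ee
with $C_i>0$, locally uniformly in the parameters. The matter fields are scalars and Maxwell fields with positive kinetic terms, so the Einstein equations give the null energy condition: $\mathrm{Ric}(k,k)\geq0$ for null $k$.

Finally, the $(t,\psi)$ block of (\ref{metric}) has determinant $-1/W$. The metric is therefore Lorentzian whatever the sign of $I$, and $\sqrt{-g}=W$. For a function $T=t+\phi(x)$ one finds
\be\label{box}
|dT|^2=\frac{|\nabla\phi-\omega|^2-I}{W}\,,\qquad
\Box T=\frac{\Delta\phi-\nabla\cdot\omega}{W}\,,
\ee
where the right hand sides use the flat metric of $\rr^3$.

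\section{Construct the Time Function}

In this section the Calabi-Yau is arbitrary and the solution is regular. We first choose $t$ to be harmonic. We then show that $dt$ cannot just touch the light cone, and that it cannot leave the light cone unless there are CTC's.

\subsection{Fix the Gauge}

Let $n_i=(x-x_i)/r_i$ and
\be\label{nu}
\nu_{ij}=\frac{2\,n_i\times n_j}{r_i+r_j+r_{ij}}\,.
\ee
This is a Cartesian form of the familiar two-center potential \cite{BD,BWrev}. As we check in Appendix B, it is divergence free and
\be\label{curlnu}
\nabla\times\nu_{ij}=r_{ij}\Bigl(\frac1{r_i}\nabla\frac1{r_j}-\frac1{r_j}\nabla\frac1{r_i}\Bigr)+\nabla\frac1{r_i}-\nabla\frac1{r_j}\,.
\ee
The right hand side of the equation (\ref{curl}) for $\omega$ equals
\[
-\frac12\sum_{i<j}\Gamma_{ij}\Bigl(\frac1{r_i}\nabla\frac1{r_j}-\frac1{r_j}\nabla\frac1{r_i}\Bigr)-\frac12\sum_iq_i\,\ell\cdot\xi_i\,\nabla\frac1{r_i}\,.
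\]
By (\ref{bubble}) we may therefore take
\be\label{omega}
\omega=-\frac12\sum_{i<j}\frac{\Gamma_{ij}}{r_{ij}}\,\nu_{ij}\,,
\ee
and we do so from now on. This $\omega$ is bounded, smooth away from the centers and $O(r^{-2})$ at infinity, and it gives $\Box t=0$.\footnote{This gauge is also smooth at a center, on the local cover $\rr^4$. The one-form $\mu\theta^\psi+\omega$ is bounded and co-closed on the Gibbons-Hawking base, and the BPS equations express the self-dual part of its derivative through the smooth warp factors and magnetic fields. Elliptic regularity then applies.} By (\ref{asym}),
\be\label{ratio}
|\omega|^2/I\to0\quad\text{at the centers and at infinity.}
\ee

\subsection{The Borderline Case}\label{sec:border}

Suppose that $I\geq|\omega|^2$ everywhere, so that $\zeta=|dt|^2\leq0$. We claim that the inequality is strict.

Put $f=-|\partial_t|^2=V^2/W^2\geq0$. Near a zero of $\zeta$, the spacetime gradient $U$ of $t$ and the Killing vector $\partial_t$ span a Lorentzian plane. The inverse metric is
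\be\label{split}
g^{-1}=\mathsf h+\frac{f\,U\otimes U+U\otimes\partial_t+\partial_t\otimes U-\zeta\,\partial_t\otimes\partial_t}{1+f\zeta}\,,
\ee
where $\mathsf h$ is the positive inverse metric on the orthogonal complement. Since $\Box t=0$, the Bochner identity reads
\be
\frac{\Delta\zeta}{2W}=\tfrac12\Box\zeta=|\mathrm{Hess}\,t|^2+\mathrm{Ric}(U,U)\,.
\ee
Expand the first term on the right using (\ref{split}). The piece with two factors of $\mathsf h$ is non-negative. Every other piece contains either $\zeta$ or $\mathrm{Hess}\,t\,(U,\cdot)=\frac12d\zeta$. In the second term, $U$ can be made null by adding $O(\zeta)\,\partial_t$, and the null energy condition applies. Locally we thus have
\be
\Delta\zeta\geq-C\,(|\zeta|+|\nabla\zeta|)\,.
\ee
By Hopf's strong maximum principle the zero set of $\zeta$ is open. It is also closed in the connected set $\rr^3\setminus\{x_i\}$, and $\zeta<0$ near infinity, so it is empty. We conclude that
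\be\label{strict}
I\geq|\omega|^2\ \text{ everywhere}\quad\Longrightarrow\quad I>|\omega|^2\ \text{ everywhere.}
\ee

\subsection{Closed Timelike Curves}

Now assume that there are no CTC's. We will show that $I\geq|\omega|^2$, working in the spacetime with the centers removed. The $\psi$ circles are closed, so $I\geq0$, and we put $\Sigma=\sqrt I$.

\subsubsection{The Travel Time}

The covector $\theta^t$ has norm $-I/W\leq0$ and defines a time orientation. A vector projecting to $v\in\rr^3$ is causal when its $(\theta^t,\theta^\psi)$ part has norm at most $-W|v|^2$. If it is future directed, the reversed Cauchy-Schwarz inequality gives $\theta^t\geq\Sigma|v|$, that is
\be\label{F}
dt\geq F(v)\equiv\Sigma|v|-\omega\cdot v\,.
\ee
This is the usual Fermat functional of a stationary spacetime. The future timelike lifts of $v$ form an open convex set on which the infimum of $dt$ is $F(v)$; when $I=0$ one approaches it by boosting. By a partition of unity, every path in $\rr^3\setminus\{x_i\}$ therefore has timelike lifts whose elapsed time is arbitrarily close to $\int F$.

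It follows that $\oint F\geq0$ for every loop. Otherwise some timelike lift has negative elapsed time. By scaling up its $(\theta^t,\theta^\psi)$ components we keep it timelike and make the elapsed time zero. It then joins a point $p$ to a $\psi$-rotation of $p$. The rotations which move $p$ into its own chronological future thus form a non-empty open semigroup of $U(1)$. This contains an element of finite order, hence the identity, and we have a CTC.

Let $\tau(x,x')$ be the infimum of $\int F$ over paths from $x$ to $x'$. Since $\Sigma\sim C_ir_i^{-1/2}$, a path can be moved off a center at arbitrarily small cost, and $\tau$ is defined on all of $\rr^3\times\rr^3$. It obeys the triangle inequality, $\tau(x,x')\geq-\tau(x',x)$, and locally $\tau(x,x')\leq C|x-x'|^{1/2}$. So $\tau$ is finite and continuous. We need two more properties.

First, outside a large ball $F(v)\geq\frac12\Sigma|v|$, and $\int^\infty\Sigma\,dr$ diverges. Hence the set of pairs with $\tau<0$ is bounded, and $\tau\to\infty$ when one argument goes to infinity with the other fixed.

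Second, it never pays to pass through a center:
\be\label{avoid}
\tau(x,x_i)+\tau(x_i,x')>\tau(x,x')\qquad\text{for }x,x'\neq x_i\,.
\ee
Indeed, going from a small sphere $r_i=\rho$ to the center and back to the sphere costs at least $4C_i\sqrt\rho\,(1-o(1))$. A great circle arc on the sphere costs at most $\pi C_i\sqrt\rho\,(1+o(1))$.

\subsubsection{The Fastest Light Ray}

Suppose that $|\omega|>\Sigma$ somewhere, so that $\tau$ takes negative values. Let
\be
\phi=\epsilon\Bigl(\frac1{\sqrt{1+r^2}}+\sum_i\frac1{r_i}\Bigr)\,,\qquad\Delta\phi<0\,.
\ee
For small $\epsilon>0$, the function $\phi(x)+\tau(x,x')+\phi(x')$ attains a negative minimum $E_0$ at two distinct points $x_-,x_+$, neither of which is a center. Define $T_\pm=t\pm\phi$. By (\ref{box}),
\be\label{signs}
\Box T_->0>\Box T_+\,.
\ee
Any future causal curve from $p$ to $p'$ satisfies
\be\label{bound}
T_+(p')-T_-(p)\geq E_0\,.
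\ee
The inequality is strict for timelike curves, because their endpoints can be moved. Hence no future timelike curve runs from $\cS_-=\{T_-=0\}$ to $\cS_+=\{T_+=E_0\}$.

Choose $p_-\in\cS_-$ above $x_-$, and timelike curves from $p_-$ to points above $x_+$ with elapsed times tending to $\tau(x_-,x_+)$. Along a subsequence their endpoints converge to some $p_+\in\cS_+$. By the limit curve theorem \cite{Min2}, a further subsequence converges locally uniformly to a causal curve $\gamma$ from $p_-$, which either ends at $p_+$ or is future inextendible.

Applying (\ref{F}) and (\ref{bound}) to pieces of the approximating curves gives three facts. We have $T_-\leq0$ on $\gamma$. The curve $\gamma$ does not enter the chronological future of $\cS_-$, since one could otherwise start a fixed amount later and violate (\ref{bound}). And $\gamma$ projects into the set
\be\label{compact}
\{x:\ \tau(x_-,x)+\tau(x,x_+)=\tau(x_-,x_+)\}\,,
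\ee
which is compact and, by (\ref{avoid}), contains no center.

We now use two standard results \cite[chapter 10]{ON}. A causal curve which leaves a spacelike submanifold and does not enter its chronological future is a normal null geodesic, with no focal point before its endpoint. In codimension two, under the null energy condition, the expansion along such a geodesic is non-increasing; if it starts negative and the geodesic is complete, there is a focal point.

Apply the first result to the spacelike curves in $\cS_-$ through $p_-$, whose tangents span $T_{p_-}\cS_-$. We learn that $\gamma$ is a null geodesic whose tangent $k$ can be normalised to $-\mathrm{grad}\,T_-$ at $p_-$. Its conserved momenta are $g(k,\partial_t)=-1$ and $g(k,\partial_\psi)=0$. So the covector of $k$ is $-\theta^t$ plus a one-form on $\rr^3$ of length $\Sigma$. This is bounded over (\ref{compact}), and $\gamma$ is therefore complete if it is inextendible.

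Let $\sigma_-\subset\cS_-$ be a small spacelike three-surface which is orthogonal to $k$ and $\partial_t$ at $p_-$. The decomposition (\ref{split}) holds there with $U=-k$ and $\zeta=0$. Also $2\,\mathrm{Hess}\,T_-(U,\partial_t)=\partial_t|dT_-|^2=0$. The expansion of $\sigma_-$ along $k$ is thus
\be\label{expansion}
\vartheta_-=-\mathsf h\cdot\mathrm{Hess}\,T_-=-\Box T_-+f\,\ddot T_-\,,
\ee
where dots are affine derivatives along $\gamma$. At $p_-$ we have $T_-=\dot T_-=0$, and $T_-\leq0$ afterwards, so $\ddot T_-\leq0$. By (\ref{signs}), $\vartheta_-<0$. A complete $\gamma$ would then have a focal point, so $\gamma$ must end at $p_+$.

At $p_+$ we repeat the argument with time reversed. By (\ref{bound}), $\gamma$ avoids the chronological past of $\cS_+$ and has $T_+\geq E_0$. We obtain a three-surface $\sigma_+\subset\cS_+$ with expansion $\vartheta_+=-\Box T_++f\ddot T_+>0$ along $k$.

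Neither surface has a focal point in the interior of $\gamma$. At an interior point, the null hypersurfaces generated by $\sigma_-$ and $\sigma_+$ are therefore smooth and tangent, and by monotonicity their expansions still obey $\vartheta_-<0<\vartheta_+$. But no timelike curve joins $\sigma_-$ to $\sigma_+$, so the first hypersurface lies on the future side of the second. Comparing second fundamental forms gives $\vartheta_-\geq\vartheta_+$, a contradiction.

Hence $I\geq|\omega|^2$, and (\ref{strict}) makes the inequality strict.

\subsubsection{Cauchy Surfaces}

Conversely, let $I>|\omega|^2$ everywhere. Then $dt$ is timelike, also at the centers, and there are no CTC's. By (\ref{ratio}) there is a $\delta>0$ with $|\omega|\leq(1-\delta)\Sigma$, so $dt\geq\delta\,\Sigma\,|dx|$ along future causal curves. A causal curve on which $t$ is bounded therefore stays in a compact set. On that set $dt$ is uniformly timelike, so the curve has finite length in any Riemannian metric and can be extended. Thus $t$ takes every real value exactly once on each inextendible causal curve. Altogether, for regular solutions,
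\be\label{A}
\text{no CTC's}\iff I>|\omega|^2\iff\text{the $t$-slices are spacelike Cauchy surfaces.}
\ee

\subsection{Families of Solutions}\label{sec:fam}

Let the fluxes, the positions and $j$ vary continuously over a connected parameter space, with the centers distinct and every member regular. The estimates (\ref{asym}) and (\ref{ratio}) are locally uniform, and the rest of $\rr^3$ is compact. So the set of parameters for which $I>|\omega|^2$ everywhere is open. At a limit point of this set $I\geq|\omega|^2$, so by (\ref{strict}) the set is also closed. It is therefore empty or everything, which completes the proof of (A).

\section{The Positivity Criterion}

We now reduce regularity and causality together to a finite condition. Until section \ref{sec:al} we assume that the cubic form factorises:
\be\label{fact}
\tfrac16\,\xi^3=\tfrac12\,a\,\bu^2\,,\qquad\xi=(a,\bu)\,,
\ee
where $\bu^2=\bu\cdot\bu$ has signature $(+,-,\dots,-)$ on $\rr^n$. For $\cK$ we take the whole supergravity moduli cone, with $a>0$ and $\bu$ in the future cone $\bu^2>0$. The cone $\cT$ has the same description. This is the intersection form of $K3\times T^2$, and the case $\bu^2=2u^2u^3$ is the STU model. We write $K=(K^1,\mathbf K)$, $L=(L_1,\mathbf L)$, and similarly for $Z$ and $\ell$.

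The matrix in statement (B) is
\be\label{B}
\cB_{ij}=\frac{q_iq_j\,(\bu_i-\bu_j)^2}{2r_{ij}}\quad(i\neq j)\,,\qquad
\cB_{ii}=q_i\ell_1-\sum_{j\neq i}\cB_{ij}\,.
\ee
By (\ref{VZ}), its diagonal entries are $\cB_{ii}=\lim_{x\to x_i}r_iVZ_1$.

\subsection{Rewrite the Solution}

Give $\rr\oplus\rr^n\oplus\rr$ the quadratic form $(v,\mathbf v,v')^2=2vv'+\mathbf v^2$. It has exactly two positive directions. The harmonic functions assemble into two vectors in this space,
\be
\Psi_1=(V,\mathbf K,L_1)\,,\qquad\Psi_2=(K^1,-\mathbf L,-2M)\,,
\ee
of the form
\be\label{Psi}
\Psi_\alpha=h_\alpha+\sum_i\frac{b_{\alpha i}\,\gamma_i}{r_i}\,,\qquad
\gamma_i=q_i\bigl(1,\bu_i,-\tfrac12\bu_i^2\bigr)\,.
\ee
Here $b_{1i}=1$, $b_{2i}=a_i$, $h_1=(0,0,\ell_1)$ and $h_2=(0,-\bl,0)$. The $\gamma_i$ are null, and
\be\label{linear}
\gamma_i\cdot\gamma_j=-r_{ij}\cB_{ij}\,,\qquad\sum_j\cB_{ij}b_{\alpha j}=\gamma_i\cdot h_\alpha\,.
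\ee
For $\alpha=1$ the second equation is the definition of $\cB_{ii}$. For $\alpha=2$ it is the integrability condition (\ref{bubble}), in the linear form observed in \cite{ARR}.

The vector $\Psi'=\Psi_2-(K^1/V)\Psi_1$ has components $(0,-\mathbf Z,-2M-K^1L_1/V)$, so
\be\label{products}
\Psi_1^2=2VZ_1\,,\qquad\Psi_1\cdot\Psi'=-2V\mu\,,\qquad\Psi'^2=\mathbf Z^2\,.
\ee
Since $W^3=\frac12V^3Z_1\mathbf Z^2$, the Gram matrix $\hat g_{\alpha\beta}=\Psi_\alpha\cdot\Psi_\beta$ has determinant $4I$. Equation (\ref{curl}) becomes
\be\label{curl2}
\Psi_1\cdot\nabla\Psi_2-\Psi_2\cdot\nabla\Psi_1=-2\,\nabla\times\omega\,.
\ee
We identify vectors in $\rr^3$ with imaginary quaternions and form the quaternionic Hermitian matrix
\be\label{Ghat}
\hat G=\begin{pmatrix}\Psi_1^2&\Psi_1\cdot\Psi_2-2\omega\\ \Psi_1\cdot\Psi_2+2\omega&\Psi_2^2\end{pmatrix}\,,\qquad
\det\hat G=4\,(I-|\omega|^2)\,.
\ee
It is positive definite exactly when $VZ_1>0$ and $I>|\omega|^2$.

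\subsection{A Positive Matrix gives a Causal Solution}

The key is the identity
\be\label{gram}
\hat G_{\alpha\beta}=h_\alpha\cdot h_\beta+\sum_{i,j}\cB_{ij}\,b_{\alpha i}b_{\beta j}\,
\frac{2\,(1+\bar n_in_j)}{r_i+r_j+r_{ij}}\,.
\ee
To verify it, use $\bar n_in_j=n_i\cdot n_j-n_i\times n_j$ and the cosine rule to write
\be
\frac{2\,(1+\bar n_in_j)}{r_i+r_j+r_{ij}}=\frac1{r_i}+\frac1{r_j}-\frac{r_{ij}}{r_ir_j}-\nu_{ij}\,.
\ee
By (\ref{linear}), the real part of (\ref{gram}) is the expansion of $\Psi_\alpha\cdot\Psi_\beta$. The imaginary part vanishes on the diagonal, and in the $12$ entry it is $\sum_{i<j}\cB_{ij}(a_i-a_j)\nu_{ij}=-2\omega$.

Suppose now that $\cB>0$. The function $e^{-s|x|}$ has a positive Fourier transform, so
\be
\frac1{r_i+r_j+r_{ij}}=\int_0^\infty ds\;e^{-sr_i}\,e^{-sr_{ij}}\,e^{-sr_j}
\ee
is a positive definite matrix. By the Schur product theorem, so is the real matrix $C_{ij}=\cB_{ij}/(r_i+r_j+r_{ij})$. For $c\in\hh^2$ put $w_i=c_1+a_ic_2$. Then (\ref{gram}) gives
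\be\label{squares}
c^\dagger\hat Gc=\bl^2\,|c_2|^2+2\sum_{i,j}C_{ij}\bigl(\bar w_iw_j+\overline{n_iw_i}\;n_jw_j\bigr)\,,
\ee
which is positive for $c\neq0$. Hence $VZ_1>0$ and $I>|\omega|^2$ everywhere.

It remains to check regularity. The $\Psi_\alpha$ span a positive plane, whose orthogonal complement is negative definite. Their products with the null vector $(0,0,1)$ are $V$ and $K^1$, so these never vanish together. Therefore
\[
(V\mathbf Z)^2=(V\Psi_2-K^1\Psi_1)^2>0\,.
\]
As $V\mathbf Z\sim\bl/r$ at infinity, $V\mathbf Z$ lies in the future cone everywhere. The limits at the centers lie in $\cT$, because $\cB_{ii}>0$ and because (\ref{squares}) with $c=(-K^1/V,1)$ gives $\mathbf Z^2\geq\bl^2$. This is (R1). At $V=0$ it says that $\mathbf K^2>0$ and that $K^1\mathbf K$ is future directed, which is (R2). By (\ref{A}) the solution is globally hyperbolic.

\subsection{A Causal Solution gives a Positive Matrix}

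Let the solution be regular and free of CTC's. Then $\cB_{ii}>0$ by (R1), and $\hat G>0$ by (\ref{A}). Suppose that $\cB$ is not positive definite. We will build from it a third harmonic vector $\Psi_3$, and show that a space with only two positive directions has no room for it.

\subsubsection{A Third Harmonic Vector}

As $s\to\infty$, the matrix $\cB_{ij}e^{-sr_{ij}}$ tends to a positive diagonal matrix. For some $s\geq0$ it must therefore have a real kernel vector $(b_{3i})\neq0$. Introduce an auxiliary coordinate $z$ of period $2\pi/s$, or of any period if $s=0$, and put
\be
\Psi_3=\cos(sz)\sum_ib_{3i}\,\gamma_i\,\frac{e^{-sr_i}}{r_i}\,.
\ee
All three $\Psi_\alpha$ are harmonic on the flat space $(\rr^3\setminus\{x_i\})\times S^1$. In this subsection $\Delta$ is the Laplacian of that space.

Near $x_i$, let $(\beta_1,\beta_2,\beta_3)=(1,a_i,b_{3i}\cos sz)$. By (\ref{linear}) and the choice of $b_{3i}$,
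\be\label{local}
\Psi_\alpha=\frac{\beta_\alpha\gamma_i}{r_i}+R_\alpha+O(r_i)\,,\qquad\gamma_i\cdot R_\alpha=\cB_{ii}\,\beta_\alpha\,,
\ee
where $R_\alpha$ depends only on $z$ and the remainder has bounded gradient.

Let $e_0=1,e_1,e_2,e_3$ be the quaternion units, let $\partial_0=\partial_z$, and put $\cD=\sum_\mu e_\mu\partial_\mu$, so that $\bar\cD\cD=\cD\bar\cD=\Delta$. For $\alpha=1,2$ consider the currents
\be
J_\alpha=\Psi_\alpha\cdot\cD\Psi_3-\Psi_3\cdot\cD\Psi_\alpha\,.
\ee
By (\ref{local}) and $\gamma_i^2=0$, their leading singularities cancel and $J_\alpha=O(1/r_i)$. They are therefore divergence free also across the centers. At infinity $J_\alpha=O(r^{-2})$.

Define $E_\alpha=\bar\cD\Delta^{-1}J_\alpha$. Since $J_\alpha$ contains only the modes $\cos sz$ and $\sin sz$, this means convolution on $\rr^3$ with the Green function $-e^{-sr}/4\pi r$, with the spatial derivatives placed on the kernel. The resulting kernel is bounded by $C/r^2$. So the integral converges, and
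\be\label{Ebound}
\cD E_\alpha=J_\alpha\,,\qquad E_\alpha=O(|\log r_i|)\ \text{ near }x_i\,,\qquad E_\alpha=O(1/r)\ \text{ at infinity.}
\ee
Moreover $E_\alpha$ is imaginary, because $\re\bar\cD J_\alpha$ is the divergence of $J_\alpha$.

We extend $\hat G$ to a $3\times3$ Hermitian matrix $G$ by $G_{\alpha3}=\Psi_\alpha\cdot\Psi_3+E_\alpha$ and $G_{33}=\Psi_3^2$. In our gauge $\cD\omega=\nabla\times\omega$. Hence (\ref{curl2}) and (\ref{Ebound}) give, for all $\alpha,\beta\in\{1,2,3\}$,
\be\label{DG}
\cD G_{\alpha\beta}=2\,\Psi_\alpha\cdot\cD\Psi_\beta\,,\qquad
\Delta G_{\alpha\beta}=2\,\overline{\cD\Psi_\alpha}\cdot\cD\Psi_\beta\,.
\ee
The second equation follows by applying $\bar\cD$ to the first.

\subsubsection{A Superharmonic Function}

Since $\hat G>0$, we can form the Schur complement
\be
S=\min\{\,c^\dagger Gc:\ c\in\hh^3,\ c_3=1\,\}\,.
\ee
We claim that $\Delta S\leq0$. The minimiser $c$ obeys $(Gc)_1=(Gc)_2=0$. Let $v_\mu\in\hh^2$ consist of the first two components of $(\partial_\mu G)c$. Then $\partial_\mu(c_1,c_2)^T=-\hat G^{-1}v_\mu$ and $\partial_\mu S=c^\dagger(\partial_\mu G)c$. Differentiating once more and using (\ref{DG}),
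\be\label{DS}
\tfrac12\Delta S=\bar\chi\cdot\chi-\sum_\mu v_\mu^\dagger\hat G^{-1}v_\mu\,,\qquad
\chi=\sum_{\beta=1}^3(\cD\Psi_\beta)\,c_\beta\,.
\ee

The first term is the sum of the squares of the four real components of $\chi$. The complement of the plane spanned by $\Psi_1,\Psi_2$ is negative definite, so projecting on this plane can only increase it. With $p_\alpha=\Psi_\alpha\cdot\chi$ for $\alpha=1,2$, and $w=\hat g^{-1}p$, this says
\be\label{proj}
\bar\chi\cdot\chi\leq w^\dagger\hat g\,w\,.
\ee
On the other hand, (\ref{DG}) gives $2p=\sum_\mu e_\mu v_\mu$. Every quaternion $\mathsf q$ satisfies $\sum_\mu e_\mu\mathsf q\,\bar e_\mu=4\,\re\mathsf q$, so $\sum_\mu e_\mu\hat G\bar e_\mu=4\hat g$. The Cauchy-Schwarz inequality for the positive form $\hat G$ now yields
\be
2\,w^\dagger\hat g\,w=\re\sum_\mu(\bar e_\mu w)^\dagger v_\mu
\leq\bigl(4\,w^\dagger\hat g\,w\bigr)^{1/2}\Bigl(\sum_\mu v_\mu^\dagger\hat G^{-1}v_\mu\Bigr)^{1/2}.
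\ee
Thus $w^\dagger\hat gw\leq\sum_\mu v_\mu^\dagger\hat G^{-1}v_\mu$. Together with (\ref{DS}) and (\ref{proj}) this proves the claim.

Next we look at the boundary behaviour. At infinity $\hat G^{-1}=O(r)$ by (\ref{asym}) and (\ref{Ghat}), while the third column of $G$ is $O(1/r)$. So $S\to0$.

Near $x_i$ the same equations show that $\hat G^{-1}$ is bounded, and by (\ref{local})
\[
G_{\alpha\alpha'}=\frac{2\cB_{ii}\,\beta_\alpha\beta_{\alpha'}}{r_i}+O(|\log r_i|)\,.
\]
Subtract $\beta_3$ times the first row and column from the third. This leaves $S$ unchanged and removes the poles from the third row and column. Hence $S=O(\log^2r_i)$.

For any $\epsilon>0$, the function $S+\epsilon\sum_i1/r_i$ is therefore superharmonic, tends to $+\infty$ at the centers and tends to zero at infinity. By the minimum principle it is non-negative. Letting $\epsilon\to0$, we get $S\geq0$.

\subsubsection{The Contradiction}

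Choose real functions $c_1,c_2$, and $c_3=1$, such that $\Psi_\perp=\sum_\beta c_\beta\Psi_\beta$ is orthogonal to $\Psi_1$ and $\Psi_2$. The imaginary part of $G$ is antisymmetric and drops out for real $c$, so
\be
0\leq S\leq c^\dagger Gc=\Psi_\perp^2\leq0\,.
\ee
It follows that $\Psi_\perp=0$, and that this real $c$ is the minimiser. Apply $\cD$ to $(Gc)_\alpha=0$ for $\alpha=1,2$. Using (\ref{DG}) and $\cD\Psi_\perp=0$, we find
\be
0=\sum_{\beta=1}^2(\cD c_\beta)\,(\hat G_{\alpha\beta}-2\hat g_{\alpha\beta})=-\sum_{\beta=1}^2(\cD c_\beta)\,\hat G_{\beta\alpha}\,.
\ee
Since $\hat G$ is invertible, the real functions $c_1,c_2$ are constant. At infinity $\Psi_3\to0$, and $h_1,h_2$ are linearly independent, so $c_1=c_2=0$. Then $\Psi_3=0$, contrary to its construction.

We have therefore shown that
\be\label{crit}
\text{regular and free of CTC's}\iff\cB>0\,.
\ee

\subsection{Aligned Fluxes}\label{sec:al}

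Return to an arbitrary Calabi-Yau, and suppose that $\xi_i=a_i\,j$. This is automatic when there is a single K\"ahler modulus, and in minimal supergravity. Then $K$ is proportional to $j$, and
\be\label{P}
VZ=(V+P)\,\ell\,,\qquad P=-\sum_{i<j}\frac{q_iq_j(a_i-a_j)^2}{r_ir_j}\,.
\ee
Regularity means that $V+P$ and its residues are positive. Neither this condition nor the metric depends on $D_{ABC}$, so we may evaluate both in the STU model with $j=(1,1,1)$. Thus (\ref{crit}) holds with
\be\label{Bal}
\cB_{ij}=\frac{q_iq_j(a_i-a_j)^2}{r_{ij}}\quad(i\neq j)\,,\qquad\sum_j\cB_{ij}=q_i\,,
\ee
and the integrability conditions read
\be\label{bubal}
\sum_j\cB_{ij}a_j=-2q_ia_i\,.
\ee
This completes the proof of (B).

As an example, take D6 centers of total charge $k+1$, all with $a_i=k\sigma$, and anti-D6 centers of total charge $-k$, all with $a_i=(k+1)\sigma$, where $\sigma\neq0$. The off-diagonal entries of $\cB$ are non-positive. The positive vector $w_i=2k+1+a_i/\sigma$ obeys $(\cB w)_i=|q_i|$. So $w_i\cB_{ij}w_j$ is strictly diagonally dominant with positive diagonal, and $\cB>0$. For these charges \emph{every} solution of the integrability conditions is regular and globally hyperbolic.

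\section{Construct the Scaling Solutions}

We prove (C) in three steps. We start with three stacks of branes and aligned fluxes, where (B) applies. For general $j$ aligned fluxes cannot be integral, so we next deform them. Finally we separate the branes within each stack to remove the orbifold points. Statement (A) carries causality through the deformation.

\subsection{Specify the Charges}

Label the stacks by $\alpha=1,2,3$, and take $\xi_\alpha=a_\alpha j$ with
\be
q_\alpha=(m,\,-8m,\,7m+1)\,,\qquad a_\alpha=(6m+2,\,6m+1,\,6m)\,.
\ee
Then $\sum q_\alpha=1$ and $\sum q_\alpha a_\alpha=0$. The electric charge and the angular momentum, read off from $Z\sim(1+Q/r)\,\ell$ and $M\sim J_L/r$, are
\be
Q=-\sum_\alpha q_\alpha a_\alpha^2=4m(9m+1)\,,\qquad
J_L=\tfrac12\sum_\alpha q_\alpha a_\alpha^3=-36m^2(6m+1)\,.
\ee
A black hole with these charges has entropy $2\pi\sqrt{Q^3-J_L^2}$ in the normalisation of \cite{Cheng}, and
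\be\label{bh}
Q^3-J_L^2=16m^3(27m+4)>0\,.
\ee

The products $\Gamma_{12}=-8m^2$ and $\Gamma_{23}=\Gamma_{31}=-8m(7m+1)$ are all negative. So (\ref{bubble}) is solved by
\be\label{sides}
r_{12}=\frac{|\Gamma_{12}|}{\Lambda}\,,\qquad
r_{23}=\frac{|\Gamma_{23}|}{\Lambda-q_2\,\ell\cdot\xi_2}\,,\qquad
r_{31}=\frac{|\Gamma_{31}|}{\Lambda+q_1\,\ell\cdot\xi_1}\,.
\ee
For large $\Lambda$ these are the sides of a small non-degenerate triangle, with ratios tending to $m:7m+1:7m+1$.

Substituting in (\ref{Bal}) gives
\be
\cB=\tfrac12\Lambda\,ee^T+\cB^{(0)}\,,\qquad e=(1,-2,1)^T\,,
\ee
with $\cB^{(0)}$ independent of $\Lambda$. The plane orthogonal to $e$ is spanned by $(1,1,1)$ and $(a_\alpha)$. By (\ref{Bal}) and (\ref{bubal}), the form $\cB$ in this basis is $\mathrm{diag}(1,2Q)$. Hence $\cB>0$ for all large $\Lambda$.

\subsection{Deform the Fluxes}

Now let $\xi_\alpha$ be any fluxes within a distance $\epsilon$ of $a_\alpha j$, with $\sum q_\alpha\xi_\alpha=0$, and keep (\ref{sides}). For small $\epsilon$ the total charge is still that of a black hole, since (\ref{bh}) is an open condition. We claim that the solution is regular whenever $\epsilon$ and $1/\Lambda$ are both small enough. The constants $c,C>0$ below are independent of both.

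Put $\Pi=\sum_{\alpha<\beta}1/(r_\alpha r_\beta)$. By (\ref{VZ}),
\be
VZ=(V+P)\,\ell+O(\epsilon\Pi)\,,\qquad
P=\frac{8m^2}{r_1r_2}+\frac{8m(7m+1)}{r_2r_3}-\frac{4m(7m+1)}{r_1r_3}\,.
\ee
Ptolemy's inequality for the four points $x,x_1,x_2,x_3$ reads
\be
\frac{r_{31}}{r_1r_3}\leq\frac{r_{12}}{r_1r_2}+\frac{r_{23}}{r_2r_3}\,.
\ee
With (\ref{sides}), it bounds the negative term of $P$ by $\frac12+O(\epsilon+1/\Lambda)$ times the sum of the positive ones. So $P\geq c\,\Pi$. Also
\be
V=\frac1{r_1}+\sum_\alpha q_\alpha\frac{r_1-r_\alpha}{r_1r_\alpha}\geq-\frac C\Lambda\,\Pi\,.
\ee
Therefore $VZ$ is a positive multiple of $\ell+O(\epsilon)$, and so are its residues. This is (R1).

Where $V=0$ we have $(\sum q_\alpha a_\alpha/r_\alpha)^2=P$. There $1/r_2$ is comparable to $1/r_1+1/r_3$, so $\Pi\geq c\,(\sum1/r_\alpha)^2$. It follows that $K$ is a non-zero multiple of $j+O(\epsilon)$, which is (R2).

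We fix once and for all a \emph{rational} choice of such fluxes, and join it to $a_\alpha j$ by a straight line with parameter $\lambda\in[0,1]$. The aligned solution is at $\lambda=0$.

\subsection{Separate the Centers}

Fix any large $\Lambda$. Replace stack $\alpha$ by $|q_\alpha|$ centers of charge $\mathrm{sgn}\,q_\alpha$ and flux $\xi_\alpha$, so that $N=16m+1$. For a center $i$ in stack $\alpha$, the integrability condition is $\Phi_\alpha(x_i)=0$, where
\be
\Phi_\alpha(x)=\sum_{k\notin\alpha}\frac{q_k\,(\xi_\alpha-\xi_k)^3}{6\,|x-x_k|}-\ell\cdot\xi_\alpha\,.
\ee
These are $N-1$ independent equations, and they are smooth at the stacked configuration. There $\nabla\Phi_\alpha(x_\alpha)$ lies in the plane of the triangle, and it is non-zero because the triangle is non-degenerate.

Raise the $i$th center to the height $i\delta$ above this plane. As unknowns take $r_{23}$, $r_{31}$, and displacements of the centers along $\nabla\Phi_\alpha(x_\alpha)$ which sum to zero in each stack. To first order these $N-3$ displacements do not change the functions $\Phi_\alpha$, and they control the differences between the equations within each stack. The two lengths control the remaining two equations, as in (\ref{sides}). The Jacobian is thus invertible. The implicit function theorem gives solutions for all small $\delta>0$, continuously and uniformly in $\lambda\in[0,1]$. Their centers are distinct, since their heights are.

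These solutions are regular for small $\delta$. Near stack $\alpha$, equation (\ref{VZ}) gives
\be
VZ=\Bigl(\sum_{i\in\alpha}\frac{q_i}{r_i}\Bigr)\Bigl(\ell-\sum_{k\notin\alpha}\frac{q_k\,(\xi_\alpha-\xi_k)^2}{2r_k}\Bigr)+O(1)\,.
\ee
In a small fixed ball the first factor is large, because all its terms have the same sign. The second factor times this sign stays close to a point of $\cT$, by (R1) for the stacked solution. So (R1) holds in the ball, and $V\neq0$ there. Outside the three balls, $V$, $K$ and $(1+r)VZ$ converge uniformly as $\delta\to0$, and the zeros of $V$ stay in a compact set. So (R1) and (R2) persist there as well.

At $\lambda=0$ the $N\times N$ matrix (\ref{Bal}) has a limit as $\delta\to0$, since the entries joining two centers of one stack vanish. On vectors which are constant on each stack, the limit is the positive $3\times3$ form of section 5.1. On vectors which sum to zero on each stack, it acts diagonally with entries $\cB_{\alpha\alpha}/|q_\alpha|>0$. There are no cross terms. Hence $\cB>0$ for small $\delta$, and by (B) the solution at $\lambda=0$ has no CTC's. By (A), the solution at $\lambda=1$ is globally hyperbolic.

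Finally, let $\kappa$ be a common denominator of the rational fluxes. The rescaling
\be
\xi_i\to\kappa\,\xi_i\,,\qquad x\to\kappa^2x\,,\qquad t\to\kappa\,t
\ee
multiplies the metric by $\kappa^2$, preserves $j$ and makes the fluxes integral. These fluxes do not depend on $\Lambda$ or $\delta$. We can therefore make all $r_{ij}$ as small as we like at fixed charges, which produces an arbitrarily long black hole throat \cite[section 4.2.2]{Cheng}. This proves (C).

\section{Conclusions and Discussion}

For factorised and one-modulus prepotentials, the regular and causal bubbling solutions are now described by finitely many conditions: the integrability conditions and the positivity of the $N$ leading minors of $\cB$. In the factorised case this gives a complete parametrisation, before flux quantisation. One chooses $q_i$, $\bu_i$ and $x_i$ with $\cB>0$, and the linear equation (\ref{linear}) determines the $a_i$. For a general Calabi-Yau, causality has to be tested at only one point of each connected family of regular solutions. This was enough to obtain smooth and globally hyperbolic solutions with black hole charges in every compactification.

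Three questions are not settled here. First, we have not proved that $I>0$ alone excludes CTC's, as proposed in \cite{Cheng} and used as the working test in \cite{ARR}. Our results concern actual closed timelike curves. They show that a regular counterexample could not be connected to any causal solution through regular ones.

Second, we have no finite criterion for general fluxes on a general Calabi-Yau. The proof of (B) relies on arranging the harmonic functions into two vectors of $\rr^{2,n}$, which a general cubic form does not allow.

Third, the conjecture of \cite{ARR} also covers solutions with non-Abelian gauge fields, which we have not treated.

For the counting of states, (B) says that the physical moduli space at fixed fluxes is the part of the solution space of (\ref{bubble}) on which $\cB>0$. It would be interesting to compare its connected components with the split attractor flows of \cite{Denef,DM}.

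\appendix

\section{Reproduce the Conjectured Criterion}

In the STU model, equations (3.1) and (3.6) of \cite{ARR} define, in our labelling, the symmetric matrix with entries
\be
\mathcal M_{ij}=q_iq_j\Bigl(\frac{(u_i^2-u_j^2)(u_i^3-u_j^3)}{r_{ij}}-\ell_1\Bigr)\qquad(i\neq j)
\ee
and vanishing row sums. Here the superscripts label the two components of $\bu$. The conjecture concerns the matrix obtained by deleting the first row and column.

Comparing with (\ref{B}) and using $\sum q_i=1$, we find $\mathcal M=\cB-\ell_1qq^T$. For any real vector $w$,
\be
w^T\cB\,w=w^T\mathcal M\,w+\ell_1\,(q\cdot w)^2\,.
\ee
The first term depends only on the differences $w_i-w_1$, and in these variables it is the quadratic form of the reduced matrix. The differences and $q\cdot w$ are independent coordinates on $\rr^N$, and $\ell_1>0$. So $\cB$ is positive definite exactly when the matrix of \cite{ARR} is.

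The STU form factorises in three ways, which gives three such matrices. By (\ref{crit}), if one of them is positive definite then so are the other two. This was shown for two centers in \cite{ARR}.

\section{The Two-Center Potential}

Use prolate spheroidal coordinates $\sigma=(r_i+r_j)/r_{ij}$ and $\eta=(r_i-r_j)/r_{ij}$, and let $\varphi$ be the angle around the axis from $x_i$ to $x_j$. As a one-form, (\ref{nu}) is
\be
\nu_{ij}=\frac{2(\sigma-1)(1-\eta^2)}{\sigma^2-\eta^2}\,d\varphi\,.
\ee
It is azimuthal and independent of $\varphi$, hence divergence free. With
\be
\star(d\sigma\wedge d\varphi)=\frac{2\,d\eta}{r_{ij}(1-\eta^2)}\,,\qquad
\star(d\eta\wedge d\varphi)=-\frac{2\,d\sigma}{r_{ij}(\sigma^2-1)}\,,
\ee
one obtains
\be
\star d\nu_{ij}=\frac{4\,\bigl[\,2\eta(\sigma-1)\,d\sigma+(2\sigma-\sigma^2-\eta^2)\,d\eta\,\bigr]}{r_{ij}\,(\sigma^2-\eta^2)^2}\,.
\ee
Substituting $r_i=\frac12r_{ij}(\sigma+\eta)$ and $r_j=\frac12r_{ij}(\sigma-\eta)$ in the right hand side of (\ref{curlnu}) gives the same expression.

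\end{document}
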